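# Subsampling needlet coefficients under an arbitrary angular power spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of Hermite polynomials of needlet coefficients over Voronoi cells of the sphere, for an isotropic Gaussian field with an arbitrary angular power spectrum. We prove that these statistics are jointly asymptotically Gaussian as soon as the number of coefficients in a cell diverges, uniformly over all spectra, and that they can be studentized from a single realization. For even orders and sufficiently fine nets we determine, up to constants, the mean square error of the subsampling variance estimator for every spectrum and every cell size. This gives a necessary and sufficient condition for its consistency. The results extend a theorem of Baldi, Kerkyacharian, Marinucci and Picard, which requires a smooth spectrum and slowly shrinking cells.

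*Keywords:* fourth moment theorem; random fields; spherical wavelets; subsampling; Voronoi cells

## 1. Introduction

Inference on the cosmic microwave background (CMB) rests on one realization of a random field on the sphere. Asymptotic arguments must therefore draw on increasing resolution, and a test of Gaussianity or isotropy has to estimate its own variance from the map under test. The needlets of Narcowich, Petrushev and Ward [17] suit this purpose, because they are localized both in space and in frequency.

Baldi, Kerkyacharian, Marinucci and Picard [2] proposed to sum a Hermite polynomial $H_q$ of the needlet coefficients at frequency $B^j$ over Voronoi cells of radius about $B^{-r}$. Their main result, Theorem 11, states that the cell statistics are asymptotically independent and Gaussian, and that their mean square estimates the variance of the full-sky statistic. It assumes that the spectrum is a smooth perturbation of a power law (their Condition 1) and that $1/r+r/j\to0$, and it gives no rates. Smoothness enters through the rapid decay of correlations proved in [3]. Later work on needlet functionals, such as [4], keeps assumptions of this kind. Durastanti, Marinucci and Todino [8] extended the decay estimate to smooth oscillating spectra.

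At the opposite extreme lies a spectrum with a single multipole. Central limit theorems for integrals of such fields are due to Marinucci and Wigman [16] and Marinucci and Rossi [15], and to Todino [23] on subdomains. For a fixed isotropic field on Euclidean space, Maini and Nourdin [13] gave a spectral criterion, which leaves aside odd Hermite ranks from three on; see also Gass [9]. Grotto [10] recently settled the third chaos for Berry's random wave on balls, and indicated an extension to superpositions of frequencies. These results concern integrals. In our problem the spectrum may change arbitrarily with $j$, and the sums run over an irregular net which may resonate with it.

In this paper we ask how much of the theorem of [2] survives when nothing is assumed about the spectrum. The Gaussian limit survives for every $q$ and on the whole range $j-r\to\infty$, with an explicit error bound that allows the number of cells to grow (Theorem 6). All variances can also be estimated consistently, by a plug-in rule.

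Subsampling does not always survive. For even $q$ and a fine enough net, its relative mean square error has exact order $B^{-2r}+\Theta^2$, where $\Theta$ is an explicit functional of the spectrum (Theorem 8). For smooth spectra this order is $B^{-2r}+B^{-2(j-r)}$, so the condition $r/j\to0$ is unnecessary, and the best choice is $r\approx j/2$. If each cell is merged with its antipode, subsampling works for all spectra when $q\ge5$. For $q=4$ it does so exactly when $1/r+r/j\to0$, and for $q=2$ under no choice of $r$ (Corollary 9).

The balance between the number of blocks and their boundary effects is classical in subsampling; see [21] and, for spatial data, Nordman and Lahiri [18]. We use the Malliavin–Stein method [19], in the high-dimensional form of [12, 6]. From [14] we take the reading of Clebsch–Gordan coefficients as transition probabilities, and from [13, 9] the use of positivity in the frequency domain to bound variances from below.

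Section 2 collects the facts we need on needlets and Legendre polynomials. Section 3 deals with sums over Voronoi cells. The main results are stated and proved in Section 4, apart from a contraction estimate which occupies the Appendix. Section 5 discusses applications and the questions left open.

## 2. A review on needlets and Legendre polynomials

Fix $B>1$ and a smooth window $b$ which is positive on $(B^{-1},B)$ and zero elsewhere. Put $L=B^j$, with $j$ large. Let $\Xi=\{\xi_k\}$ be a maximal $\varepsilon$-net for the geodesic distance $d$, with $\varepsilon=\kappa/L$. It has $A_j\asymp L^2$ points. The constant $\kappa>0$ is arbitrary; Theorem 11 of [2] takes $\kappa=\pi$.

Let $T=\sum_lT_l=\sum_{l,m}a_{lm}Y_{lm}$ be a centred isotropic Gaussian field with spectrum $C_l$. The needlet coefficient $\beta_{jk}$ is a positive multiple of $\sum_l b(l/L)T_l(\xi_k)$, whose variance $\gamma_j$ we take to be nonzero. The normalized coefficients $X_k=\beta_{jk}/(\mathbb E\beta_{jk}^2)^{1/2}$ have correlations $\rho_{kk'}=\rho(d(\xi_k,\xi_{k'}))$, where

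$$\rho(\theta)=\sum_l w_lP_l(\cos\theta),\qquad w_l=\frac{(2l+1)\,b^2(l/L)\,C_l}{4\pi\gamma_j}.\tag{1}$$

Every probability vector $w$ on the integers of $(L/B,BL)$ arises in this way. The constants $c,C,R_0$, and those implied by $\asymp$, depend on $B,\kappa,q$ and on constants named in the hypotheses. They never depend on $w$, $j$, $r$ or the nets.

We also regard $\rho$ and $P_n$ as kernels on $\mathbb S^2\times\mathbb S^2$. They are positive semidefinite, and by Schur's theorem so are their products. Write $\theta^*=\min(\theta,\pi-\theta)$, and similarly $d^*$. We recall from [22] that $|P_n|\le1$ and, uniformly in $n$ and $\theta$,

$$P_n(\cos\theta)\ge1-\frac{n^2\theta^2}2,\qquad P_n(\cos\theta)=\sqrt{\frac2{\pi n\sin\theta}}\cos\Big(\big(n+\tfrac12\big)\theta-\frac\pi4\Big)+O\big((n\sin\theta)^{-3/2}\big).\tag{2}$$

For every spectrum, therefore,

$$\rho(\theta)\ge\tfrac12\ \ \text{for }\theta\le(BL)^{-1},\qquad|\rho(\theta)|\le C(1+L\theta^*)^{-1/2}.\tag{3}$$

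Let $d\nu=\sin\theta\,d\theta$ on $[0,\pi]$, and $\mu_s=L^2\int|\rho|^s\,d\nu$. Orthogonality and (3) give

$$\mu_s\ge c,\qquad\mu_2\asymp L\|w\|_2^2,\qquad\mu_4\le C\log L,\qquad\mu_s\le C\quad(s\ge5).\tag{4}$$

Write $P_lP_{l'}=\sum_n\Pi_{l,l'}(n)P_n$. Put $l_-=|l-l'|$ and $l_+=l+l'$, and call $n$ *admissible* if $l_-\le n\le l_+$ and $n\equiv l_+$. All congruences are modulo 2.

**Lemma 1.** *$\Pi_{l,l'}$ is a probability on the admissible integers, and $\Pi_{l,l'}(n)/(2n+1)$ is symmetric in $l,l',n$. For admissible $n$,*

$$\Pi_{l,l'}(n)\asymp\frac{n+1}{\sqrt{(n-l_-+1)(n+l_-+1)(l_+-n+1)(l_++1)}}.\tag{5}$$

*Consequently, for admissible $n$ and real $M\ge0$,*

$$\Pi_{l,l'}(n)\ge\frac c{l_++1},\qquad\sum_{p\le M}\Pi_{l,l'}(p)\le C\min\Big(1,\frac{M+1}{l_++1}\Big)1_{\{l_-\le M\}}.\tag{6}$$

*If $l,l'\in(L/B,BL)$, then also*

$$\Pi_{l,l'}(n)\le\frac{C\sqrt{n+1}}L\Big(\frac1{\sqrt{n-l_-+1}}+\frac1{\sqrt{l_+-n+1}}\Big).\tag{7}$$

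**Proof.** Let $2s=l+l'+n$ and $\alpha_i=4^{-i}\binom{2i}i\asymp(i+1)^{-1/2}$. The Adams–Neumann formula [1, Section 6.8] reads

$$\Pi_{l,l'}(n)=\frac{2n+1}{2s+1}\,\frac{\alpha_{s-l}\,\alpha_{s-l'}\,\alpha_{s-n}}{\alpha_s}.$$

This gives (5) and the first bound in (6). The second is trivial for $M\ge l_+/2$. Otherwise, sum the bound $C\sqrt{M+1}\,(l_++1)^{-1}(p-l_-+1)^{-1/2}$. For (7), note that $(n-l_-)+(l_+-n)\ge2L/B$. □

**Lemma 2.** *If $Z,Z'$ are independent and identically distributed integers, and $0\le M\le M'$, then*

$$\mathbb P(|Z-Z'|\le M')\le C\,\frac{M'+1}{M+1}\,\mathbb P(|Z-Z'|\le M,\ Z\equiv Z').$$

**Proof.** Cut $\mathbb Z$ into blocks of $\lfloor M\rfloor+1$ consecutive integers and split each block by parity. The probability on the right is at least the sum of the squared masses of these classes. Each class lies within distance $M'$ of at most $C(M'+1)/(M+1)$ classes. Now use $2xy\le x^2+y^2$. □

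The next lemma is a standard inequality of Marcinkiewicz–Zygmund type.

**Lemma 3.** *If $f$ is a spherical polynomial of degree at most $C_0L$ and $s\ge1$, then*

$$|f(x)|^s+|L^{-1}\nabla f(x)|^s\le CL^2\int_{\mathbb S^2}\frac{|f(y)|^s}{(1+Ld(x,y))^4}\,dy.\tag{8}$$

*If $z_n\ge0$, the kernel $\sum_{n\le C_0L}(2n+1)z_nP_n$ restricted to $\Xi$ has operator norm at most $CL^2\max_nz_n$.*

**Proof.** Such polynomials are reproduced by a smoothed projection kernel $\Phi$ with $|\Phi|+L^{-1}|\nabla\Phi|\le CL^2(1+Ld)^{-4}$; see [17] and [7, Section 2.6]. Jensen's inequality gives (8). Summing over $\Xi$ yields $\sum_kf(\xi_k)^2\le CL^2\|f\|_2^2$. The last assertion follows by duality and the addition formula. □

## 3. The geometry of Voronoi cells and sums over the net

Let $0\le r\le j$, and put

$$\delta=\pi B^{-r},\qquad R=B^{j-r},\qquad n_0=\frac1{2\delta}\asymp\frac LR.$$

As in [2], we suppose $\delta\ge4\varepsilon$. *Ordinary cells* are the Voronoi cells of a maximal $\delta$-net; for $r=0$ the only cell is the sphere. *Folded cells* are obtained from a maximal $\delta$-net symmetric under $x\mapsto-x$, by merging each Voronoi cell with its antipode.

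In both cases we denote the cells by $S_a$, their centres by $x_a$, and their number by $A_r\asymp B^{2r}$. Let $K_a$ index the points of $\Xi$ in $S_a$, with ties broken arbitrarily. By [2, Lemma 14], $N_a=|K_a|\asymp R^2$.

Put $\theta^\circ=\theta$ for ordinary cells and $\theta^\circ=\theta^*$ for folded ones, and define $d^\circ$ likewise. The quantity that governs subsampling is

$$\Theta=\frac{\int\min(1,B^r\theta^\circ)\,|\rho|^q\,d\nu}{\int|\rho|^q\,d\nu}.\tag{9}$$

We shall also use the weight $\omega(\theta)=\min\{1,B^r(\theta^\circ+L^{-1})\}\ge R^{-1}$. The region $\theta^\circ\le L^{-1}$ contributes at most $C/(RL^2)$ to $\int\omega|\rho|^qd\nu$. By (3), the numerator of (9) is at least $c/(RL^2)$. Hence

$$L^2\int\omega|\rho|^q\,d\nu\asymp\mu_q\Theta,\qquad\Theta\ge c/R.\tag{10}$$

**Proposition 4.** *Let $q\ge1$ and $r\ge1$.*

(a) *For every $k$, $\sum_{k'}|\rho_{kk'}|^q\le C\mu_q$ and $\sum_{k'}\omega(d(\xi_k,\xi_{k'}))|\rho_{kk'}|^q\le C\mu_q\Theta$.*

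(b) *For every $a$, $\sum_{k\in K_a,\,k'\notin K_a}|\rho_{kk'}|^q\le CR^2\mu_q\Theta$.*

(c) *There is $\kappa_0=\kappa_0(B,q)>0$ such that, if $\kappa\le\kappa_0$ and $\delta\le\pi/12$, then*

$$\sum_a\sum_{k\in K_a,\,k'\notin K_a}|\rho_{kk'}|^q\ge cL^2\mu_q\Theta.$$

**Proof.** Let $G(\theta)$ be the right side of (8) for $f=\rho(x_0,\cdot)$ and $s=q$, at a point at distance $\theta$ from $x_0$. Both $G$ and $\omega$ change by a bounded factor when $\theta$ moves by $2\varepsilon$. Thus

$$|\rho(\theta')|^q+|L^{-1}\rho'(\theta')|^q\le CG(\theta)\qquad\text{if }|\theta'-\theta|\le2\varepsilon.\tag{11}$$

Moreover $\omega(d(x_0,x))\le(1+Ld(x,y))\,\omega(d(x_0,y))$. Fubini's theorem and (10) then give

$$L^2\int G\,d\nu\le C\mu_q,\qquad L^2\int\omega G\,d\nu\le C\mu_q\Theta.\tag{12}$$

The Voronoi cells $\mathcal V_k$ of $\Xi$ have area $\asymp\varepsilon^2$. Integrating (11) over them proves (a).

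For (b), put $S_a'=\bigcup_{k\in K_a}\mathcal V_k$. If $x\in S'_a$, $y\notin S'_a$ and $d(x,y)=\theta$, then $x$ lies within $\theta^\circ+3\varepsilon$ of $\partial S_a$. This boundary is covered by a bounded number of geodesic arcs of length at most $C\delta$, by [2, Lemma 8]. Such points $x$ therefore fill an area at most $C\delta^2\omega(\theta)$. The sum in (b) is then at most

$$CL^4\int_{S'_a}\int_{\mathbb S^2\setminus S'_a}G(d(x,y))\,dy\,dx\le CL^4\delta^2\int\omega G\,d\nu\le CR^2\mu_q\Theta.$$

For (c), let $p(\theta)$ be the probability that a uniform random pair of points at distance $\theta$ is separated by the partition $\{S'_a\}$. We have just seen that $p\le C\omega$. Each $S'_a$ has $d^\circ$-diameter at most $3\delta$, so $p(\theta)=1$ if $\theta^\circ>3\delta$.

If $0<\theta^\circ\le3\delta$, let $n=\lfloor3\delta/\theta^\circ\rfloor+1$. Take $n$ steps of length $\theta$ along a uniformly random geodesic. The endpoints are at $d^\circ$-distance $n\theta^\circ\in(3\delta,\pi/2]$, so some step changes cell. Hence $np(\theta)\ge1$, and in all cases $p(\theta)\ge c\min(1,B^r\theta^\circ)$.

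For $x\in\mathcal V_k$ and $y\in\mathcal V_{k'}$, the mean value theorem and (11) give

$$|\rho(x,y)|^q\le2^q|\rho_{kk'}|^q+C\kappa^qG(d(x,y)).$$

Integrate over separated pairs and use (12). This yields

$$c_1\mu_q\Theta\le CL^2\varepsilon^4\sum_a\sum_{k\in K_a,\,k'\notin K_a}|\rho_{kk'}|^q+c_2\kappa^q\mu_q\Theta.$$

Here $c_1,c_2$ do not depend on $\kappa\le1$. The last term is absorbed when $\kappa$ is small. □

We now look inside one cell. Put $E_n=\sum_{k,k'\in K_a}P_n(\xi_k,\xi_{k'})\ge0$. By (2),

$$E_n\ge N_a^2/2\quad\text{for even }n\le n_0,\ \text{and for all }n\le n_0\text{ if the cell is ordinary}.\tag{13}$$

For real $M\ge0$, let $\phi_M=Z_M^{-1}\sum_{p\le M,\ p\text{ even}}(2p+1)P_p$, where $Z_M\asymp(M+1)^2$ is chosen so that $\phi_M(x,x)=1$. Then

$$1-\tfrac12M^2d^*(x,y)^2\le\phi_M(x,y)\le1,\qquad\int\phi_M(x,y)^2\,dy=\frac{4\pi}{Z_M}.\tag{14}$$

**Lemma 5.** *Let $g=\sum_{n\le C_0L}g_nP_n$ with $g_n\ge0$. Its restriction to $K_a$ satisfies*

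$$\|g|_{K_a}\|\le\frac{CL^2}{n_0}\,\max_{m\ge0}\ \frac1{m+n_0}\sum_{|n-m|\le n_0}g_n.$$

**Proof.** Put $\phi=\phi_{n_0}$ and $u=\phi(x_a,\cdot)$, so that $u\ge1/2$ on $S_a$. The kernel $\phi(x,y)-u(x)u(y)$ is a Schur complement, hence positive semidefinite. So is its product with $g$, and therefore $\|g|_{K_a}\|\le4\|(g\phi)|_\Xi\|$.

Write $g\phi=\sum_m(2m+1)z_mP_m$. By the symmetry in Lemma 1, and by (6),

$$z_m=\frac1{Z_{n_0}}\sum_ng_n\sum_{p\le n_0,\ p\text{ even}}\Pi_{n,m}(p)\le\frac C{n_0(m+n_0)}\sum_{|n-m|\le n_0}g_n.$$

Apply Lemma 3. □

Let $Q_s=(\rho_{kk'}^s)$ on $\Xi$, and let $Q_s^a$ be its restriction to $K_a$. Lemma 3 gives $\|Q_1\|\le CL\max_lw_l$. Using Lemma 5 for $s=1$, and row sums with (3) for $s\ge2$, we obtain

$$\|Q_1^a\|,\|Q_2^a\|\le CR,\qquad\|Q_3^a\|\le CR^{1/2},\qquad\|Q_4^a\|\le C\log(eR),\qquad\|Q_s^a\|\le C\ \ (s\ge5).\tag{15}$$

## 4. Asymptotics for needlet functionals

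We consider the statistics

$$\Gamma_a=\frac1{\sqrt{N_a}}\sum_{k\in K_a}H_q(X_k),\qquad\sigma_a^2=\operatorname{Var}\Gamma_a,\qquad\Sigma_j=\operatorname{Var}\Big(\frac1{\sqrt{A_j}}\sum_kH_q(X_k)\Big).$$

Let $\Omega$ be the correlation matrix of the $\Gamma_a$. A tilde means that a variance or correlation is computed from (1) with $C_l$ replaced by $\widehat C_l=(2l+1)^{-1}\sum_m|a_{lm}|^2$. Put $w_{\rm ev}=\sum_{l\text{ even}}w_l$, and

$$\eta_q(R)=\begin{cases}R^{-1},&q=2\text{ or }q\ge7,\\(\log eR)^{-1/7},&q=3,4,\\R^{-1/2},&q=5,\\R^{-1}\log eR,&q=6.\end{cases}$$

**Theorem 6.** *Let $q\ge2$ and $R\ge R_0$. If $q$ is odd, suppose either that the cells are ordinary and $r\ge1$, or that $w_{\rm ev}\ge c_0>0$. The following statements hold for every spectrum.*

(a) *For every set $I$ of cells, with the supremum taken over rectangles $\mathcal A\subset\mathbb R^I$,*

$$\sup_{\mathcal A}\Big|\mathbb P\big((\Gamma_a/\sigma_a)_{a\in I}\in\mathcal A\big)-N(0,\Omega_I)(\mathcal A)\Big|\le C(\log2|I|)^{(q+1)/2}\,\eta_q(R)^{1/4}.\tag{16}$$

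*If $\max_lw_l\le C_1/L$, then $\eta_q(R)$ may be replaced by $R^{-2}$.*

(b) *With probability at least $1-1/L$, simultaneously for all $F=\sum_kc_kH_q(X_k)$,*

$$\big|\widetilde{\operatorname{Var}}\,F-\operatorname{Var}F\big|\le C\sqrt{j/L}\,\operatorname{Var}F.$$

(c) *If $j\to\infty$ and the bound in* (a) *tends to zero, then the left side of* (16)*, with $\widetilde\sigma_a$ and $\widetilde\Omega_I$ in place of $\sigma_a$ and $\Omega_I$, tends to zero in probability.*

In particular, ordinary cells with $r\ge1$ need no hypothesis at all. Some restriction on the remaining cases is unavoidable. If $q$ is odd, $w_{\rm ev}=0$ and $\Xi=-\Xi$, the full-sky statistic vanishes identically.

**Corollary 7.** *Let $F$ be square integrable for the standard Gaussian law and not almost everywhere affine. For ordinary cells with $r\ge1$ and $j-r\to\infty$, and for any sequence of spectra, the standardized sum $\sum_{k\in K_a}F(X_k)$ converges in law to $N(0,1)$.*

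The subsampling estimator of $\Sigma_j$ is

$$\widehat\Sigma_j=\sum_a\frac{N_a}{A_j}\,\Gamma_a^2.$$

**Theorem 8.** *Let $q\ge1$ and $r\ge1$. The following statements hold for every spectrum, and for both kinds of cells.*

(a) *We have*

$$\mathbb E(\widehat\Sigma_j-\Sigma_j)^2\le C\mu_q^2\,(B^{-2r}+\Theta^2),\qquad\sum_{a'\ne a}|\operatorname{Cov}(\Gamma_a,\Gamma_{a'})|\le C\mu_q\Theta.$$

(b) *If $q$ is even, then $\Sigma_j\asymp\mu_q$ and $\sigma_a^2\ge c\mu_q(1-\Theta)$. Hence $\sum_{a'\ne a}|\Omega_{aa'}|\to0$ whenever $\Theta\to0$.*

(c) *If $q$ is even and $\kappa\le\kappa_0$, then*

$$\mathbb E\Big(\frac{\widehat\Sigma_j}{\Sigma_j}-1\Big)^2\asymp B^{-2r}+\Theta^2.\tag{17}$$

*Moreover, $\widehat\Sigma_j/\Sigma_j\to1$ in probability if and only if $r\to\infty$ and $\Theta\to0$.*

To evaluate $\Theta$, put $z_l=b^2(l/L)C_l$ and measure the roughness of the spectrum by

$$\Delta_j^2=\frac{\sum_l(l+1)(z_{l+1}-z_l)^2}{\sum_l(2l+1)z_l^2}.$$

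Condition 1 of [2] asks that $C_l=l^{-\alpha}g_j(l/L)$, where the $g_j$ have at least three uniformly bounded derivatives and, implicitly, are bounded away from zero. One derivative already gives $\Delta_j\le C/L$.

**Corollary 9.** *Let $r\ge1$.*

(a) *Take ordinary cells and $q\ge2$, and suppose $\Delta_j\le C_1/L$. Then $\max_lw_l\le C/L$, $\Sigma_j\asymp\mu_q\asymp1$ and $\Theta\asymp B^{r-j}$. Thus*

$$\mathbb E\Big(\frac{\widehat\Sigma_j}{\Sigma_j}-1\Big)^2\le C\big(B^{-2r}+B^{-2(j-r)}\big),$$

*and this order is exact if $q$ is even and $\kappa\le\kappa_0$.*

(b) *Take ordinary cells and $q=2$. Then $c\Delta_j^2\le\Theta\le CB^r\Delta_j$. Hence, for $\kappa\le\kappa_0$, some choice of $r=r_j$ makes subsampling consistent if and only if $\Delta_j\to0$.*

(c) *Take folded cells. Then*

$$\sup_w\Theta\asymp1\ \ (q=2),\qquad\sup_w\Theta\asymp r/j\ \ (q=4),\qquad\sup_w\Theta\le C\eta_q(R)\ \ (q\ge5),$$

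*and the last order is exact for even $q$. For $q\ge5$, therefore, $\widehat\Sigma_j-\Sigma_j\to0$ in $L^2$, uniformly over all spectra, as soon as $r\to\infty$ and $j-r\to\infty$.*

Folding is needed in (c). If $w_{\rm ev}=1$, then $\rho(\pi-\theta)=\rho(\theta)$, and ordinary cells have $\Theta\ge1/2$.

***Remark 10.*** In [2] every $\Gamma_a$ is divided by $\Sigma_j^{1/2}$, and the $\Gamma_a^2$ are averaged with equal weights. This presupposes $\sigma_a^2/\Sigma_j\to1$. We do not assume this relation, since a maximal net may be denser in one region than in another. When it holds uniformly in $a$, the equally weighted average has mean asymptotic to $\Sigma_j$. By (18) below, its variance is at most $C\operatorname{Var}\widehat\Sigma_j$. For $q\ge2$ our results then give parts (b)–(d) of Theorem 11 of [2] in their original normalization, under $\Delta_j\le C_1/L$ and with $r/j\to0$ weakened to $j-r\to\infty$.

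Part (a) of that theorem holds for every spectrum. Indeed $H_q^2$ is even, so $A_j^{-1}\sum_kH_q(X_k)^2$ has variance at most $CA_j^{-2}\sum_{k,k'}\rho_{kk'}^2\le C/L$.

For $q=1$ the statistics are exactly Gaussian. Under Condition 1, the bound $|\rho|\le C(1+L\theta)^{-3}$ of [3] lets us apply Theorem 8(a) with $\mu_1\le C$ and $\Theta\le CR^{-1}\log eR$.

For the proofs, write $X_k=I_1(e_k)$ with unit vectors $e_k$. Then $\sqrt{N_a}\,\Gamma_a=I_q(h_a)$, where $h_a=\sum_{k\in K_a}e_k^{\otimes q}$ and $I_q$ is the multiple Wiener integral. The main estimate is the following; its proof is in the Appendix.

**Proposition 11.** *Let $q\ge2$ and $R\ge R_0$.*

(a) *For $1\le s<q$,*

$$\|h_a\otimes_sh_a\|^2\le C\eta_q(R)\,\|h_a\|^2\big(\|h_a\|^2+R^2\big).$$

*If $\max_lw_l\le C_1/L$, then $\eta_q(R)$ may be replaced by $R^{-2}$.*

(b) *Under the hypotheses of Theorem 6, $\sigma_a^2\ge c$.*

**Proof of Theorem 6.** (a) We use Theorem 4.1 of [6]. It states that if $W\in\mathbb R^p$, $p\ge2$, has Stein kernel $\tau$, and $Z\sim N(0,\Omega)$ has unit variances, then

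$$\sup_y|\mathbb P(W\le y)-\mathbb P(Z\le y)|\le C\log p\,\Big(\mathbb E\max_{a,a'}|\tau_{aa'}(W)-\Omega_{aa'}|\Big)^{1/2}.$$

Take $W_a=\Gamma_a/\sigma_a=I_q(f_a)$. A Stein kernel is the conditional expectation given $W$ of $q^{-1}\langle\mathsf DW_a,\mathsf DW_{a'}\rangle$, where $\mathsf D$ is the Malliavin derivative. This inner product has mean $\Omega_{aa'}$. By [19, Section 6.2], its variance is at most $C\max_a\max_{1\le s<q}\|f_a\otimes_sf_a\|^2$. By Proposition 11 this is at most $C\eta_q(R)$.

The inner product is a Gaussian polynomial of degree $2q-2$. Hypercontractivity therefore bounds the expected maximum by $C(\log2|I|)^{q-1}\eta_q(R)^{1/2}$. Applying the quoted theorem to $(W,-W)$ gives (16).

(b) When $C_l>0$, the variable $(2l+1)\widehat C_l/C_l$ is chi-square with $2l+1$ degrees of freedom. By the chi-square tail bound and a union bound, with probability at least $1-1/L$ we have $(1-x)w_l\le\widetilde w_l\le(1+x)w_l$ for all $l$, where $x=C\sqrt{j/L}$. Now

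$$\operatorname{Var}F=q!\sum_{l_1,\dots,l_q}w_{l_1}\cdots w_{l_q}\sum_{k,k'}c_kc_{k'}(P_{l_1}\cdots P_{l_q})(\xi_k,\xi_{k'}),$$

and every inner sum is nonnegative. Hence $\widetilde{\operatorname{Var}}\,F$ lies between $(1-x)^q\operatorname{Var}F$ and $(1+x)^q\operatorname{Var}F$.

(c) By (b) and polarization, $|\widetilde\sigma_a/\sigma_a-1|$ and $|\widetilde\Omega_{aa'}-\Omega_{aa'}|$ are at most $Cx$ with high probability. Also $\log2|I|\le Cj$, and $\max_a|W_a|=O_P(j^{q/2})$. Studentization thus moves $W$ by $o_P(L^{-1/4})$ in the maximum norm.

By Nazarov's inequality [5, Lemma A.1], moving the faces of a rectangle by $t$ changes its Gaussian measure by at most $Ct\sqrt{\log2|I|}$. Finally, the theorem quoted in (a), applied to a Gaussian vector, shows that replacing $\Omega$ by $\widetilde\Omega$ costs at most $Cj\sqrt x$. □

**Proof of Corollary 7.** Expand $F=\sum_qF_qH_q$. Some $F_q$ with $q\ge2$ is nonzero, so the sum has variance at least $cN_a$ by Proposition 11(b). Since $\sum_{k'}|\rho_{kk'}|^5\le C$, the orders above $q_0\ge5$ contribute at most $CN_a\sum_{q>q_0}q!F_q^2$ to this variance.

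The first order is Gaussian, and each order from $2$ to $q_0$ is asymptotically Gaussian by Theorem 6. By the Peccati–Tudor theorem [19, Section 6.2] they are jointly so. Let $q_0\to\infty$. □

**Proof of Theorem 8.** (a) The bias is

$$\Sigma_j-\mathbb E\widehat\Sigma_j=\frac{q!}{A_j}\sum_a\sum_{k\in K_a,\,k'\notin K_a}\rho_{kk'}^q.$$

Proposition 4(b) bounds it by $C\mu_q\Theta$, and also gives the bound on the covariances.

For the variance, the covariance formula of Nourdin and Rosiński [20] gives

$$\operatorname{Cov}\big(I_q(h_a)^2,I_q(h_{a'})^2\big)\asymp\sum_{s=1}^q\|h_a\otimes_sh_{a'}\|^2.\tag{18}$$

Let $D_p$ be the block diagonal matrix with blocks $Q_p^a$; the blocks of $D_0$ consist of ones. Summing (18) over $a,a'$, we get

$$A_j^2\operatorname{Var}\widehat\Sigma_j\asymp\sum_{s=1}^qT_s,\qquad T_s=\operatorname{tr}(D_{q-s}Q_sD_{q-s}Q_s).$$

These matrices are positive semidefinite. By Proposition 4(a), $\operatorname{tr}(D_{q-s}Q_s)\le CL^2\mu_q$ and $\|Q_s\|_{HS}^2\le CL^2\mu_{2s}$. Hence

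$$T_s\le CL^2\min\big\{\mu_q\|D_{q-s}\|\,\|Q_s\|,\ \mu_{2s}\|D_{q-s}\|^2\big\}.\tag{19}$$

Since $LR\Theta\le R^2+L^2\Theta^2$, it suffices to prove $T_s\le CL^2\mu_q^2(R^2+LR\Theta)$. There are four cases.

- If $s=q$, use the first bound in (19), with $\|D_0\|\le CR^2$ and $\|Q_q\|\le C\mu_q$.
- If $s<q$, and either $2s\ge q$ or $s\ge3$, then $\mu_{2s}\le C\mu_q$ by (4). Use the second bound, with $\|D_{q-s}\|\le CR$.
- If $s=2$ and $q\ge5$, the second bound and (15) give $T_2\le CL^2R\log L\le CL^2(R^2+L)$. This suffices by (10).
- If $s=1$ and $q\ge3$, we argue as follows.

Within a cell, $1+Ld^\circ\le CR\omega$. Apply Hölder's inequality to the row sums of $D_{q-1}$ and use Proposition 4(a):

$$\|D_{q-1}\|\le C(R\mu_q\Theta)^{1-1/q}\max_a\max_{k\in K_a}\Big(\sum_{k'\in K_a}\big(1+Ld^\circ(\xi_k,\xi_{k'})\big)^{1-q}\Big)^{1/q}.$$

For $q\ge4$ the last factor is bounded, so $\|D_{q-1}\|\le CR\mu_q\Theta$. As $\|Q_1\|\le CL$, the first bound in (19) suffices. For $q=3$ the last factor is at most $C(\log eR)^{1/3}$. In that case (4) and Hölder's inequality give

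$$\|Q_1\|\le CL\|w\|_2\le C(L\mu_2)^{1/2}\le CL^{5/6}\mu_3^{1/3},$$

which absorbs the logarithm. This proves (a).

(b) Write $\rho^q=\sum_ng_nP_n$, where $g_n\ge0$ and $g_0=\mu_q/(2L^2)$. Keeping only $n=0$ gives $\Sigma_j\ge q!A_jg_0\ge c\mu_q$. Proposition 4(a) gives the upper bound.

Next let $\psi=\phi_{n_0/2}^2$. It is even, has degree at most $n_0$, and satisfies $\int\psi\,d\nu\le C\delta^2$. By (14), $\psi\ge1/4$ for $\theta^*\le\delta$. Since the weight in (9) equals one for $\theta^*>\delta$,

$$\frac{\mu_q(1-\Theta)}{L^2}\le\int_{\theta^*\le\delta}\rho^q\,d\nu\le4\int\psi\rho^q\,d\nu\le C\delta^2\sum_{n\le n_0,\ n\text{ even}}g_n.$$

By (13), the last sum is at most $C\sigma_a^2/N_a$. This proves (b).

(c) We have $T_q\ge\sum_a\|h_a\|^4\ge A_r^{-1}(\sum_a\|h_a\|^2)^2$. Hence $\operatorname{Var}\widehat\Sigma_j\ge cB^{-2r}(\mathbb E\widehat\Sigma_j)^2$. Either $\mathbb E\widehat\Sigma_j\ge\Sigma_j/2$ or the bias exceeds $\Sigma_j/2$. In both cases the left side of (17) is at least $cB^{-2r}$.

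If $\delta>\pi/12$, this proves (17), because $\Theta\le1$. Otherwise Proposition 4(c) shows that the bias is at least $c\mu_q\Theta$, and (17) follows again. Finally, convergence in probability and in $L^2$ are equivalent for Gaussian polynomials of bounded degree [11, Chapter 6]. □

**Proof of Corollary 9.** The three-term recurrence for $P_l$ gives

$$\Delta_j^2=\frac{\int(1-\cos\theta)\rho^2\,d\nu}{\int\rho^2\,d\nu}.$$

The lower bound in (b) is then immediate, and the upper bound follows from the Cauchy–Schwarz inequality. If $\Delta_j\to0$, choose $B^r\asymp\Delta_j^{-1/2}$. This is possible since $\Delta_j\ge c/L$, by (10). Theorem 8(c) completes (b).

For (a), note that $\max_lz_l^2\le\sum_l|z_{l+1}^2-z_l^2|\le C\Delta_j\|z\|_2^2$. Thus $\max_lw_l^2\le C\Delta_j\|w\|_2^2\le C\Delta_j\max_lw_l$. It follows that $\max_lw_l\le C/L$ and $\mu_q\le\mu_2\le C$. Since $|\rho|^q\le\rho^2$, part (b) gives $\Theta\le C/R$, and (10) gives the reverse bound. Furthermore,

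$$|2w_{\rm ev}-1|\le\sum_l|w_{l+1}-w_l|\le CL^{1/2}\Delta_j\|w\|_2+C/L\le C/L.$$

Proposition 11(b), applied with $r=0$, gives $\Sigma_j\ge c$. Now apply Theorem 8.

In (c), the upper bound for $q\ge5$ follows from (3). If $w$ is a single multipole, (2) shows that a shell $t\le\theta^*<2t$, with $C/L\le t\le1$, contributes $\asymp(Lt)^{2-q/2}$ to $\mu_q$. Together with (10), this gives all the lower bounds.

It remains to prove $\Theta\le Cr/j$ for $q=4$. Let $\ell_1,\dots,\ell_4$ be independent with law $w$. Put $Y=\ell_1+\ell_2-\ell_3-\ell_4$, $p_i=\mathbb P(|Y|\le2^i)$ and $J=\lfloor\log_2L\rfloor$. Then

$$\mu_4=2L^2\,\mathbb E\sum_n\frac{\Pi_{\ell_1,\ell_2}(n)\,\Pi_{\ell_3,\ell_4}(n)}{2n+1}.$$

Suppose $Y$ is even and $|Y|\le L/B$. The integers $n=\min(\ell_1+\ell_2,\ell_3+\ell_4)-2i$, for $0\le i\le L/(2B)$, are then admissible for both pairs. By (5), each contributes at least $cL^{-2}(|Y|+2i+1)^{-1}$ to the sum. Using $\mu_4\ge c$ and Lemma 2, we obtain

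$$\mu_4\ge c\Big(1+\mathbb E\Big[1_{\{Y\text{ even}\}}\log_+\frac L{B(|Y|+1)}\Big]\Big)\ge c\sum_{i=0}^Jp_i.\tag{20}$$

In the other direction, put $g(\theta)=\sum_lw_l(L/l)^{1/2}e^{\mathrm il\theta}$. By (2),

$$|\rho(\theta)|\le C(L\theta^*)^{-1/2}|g(\theta)|+C(L\theta^*)^{-3/2}.$$

Majorize the indicator of an interval of length $2^{-i}$ by a Fejér kernel whose Fourier transform is supported in $[-2^i,2^i]$. This shows that the integral of $|g|^4$ over the interval is at most $C2^{-i}p_i$. The shell $2^{-i}\le\theta^*<2^{1-i}$ therefore contributes at most $C(p_i+2^{4(i-J)})$ to $\mu_4$. Consequently

$$\mu_4\Theta\le C\sum_{i=0}^J\min(1,B^r2^{-i})\,p_i+C/R.$$

The weights decrease in $i$ and have sum at most $Cr$, while $p_i$ increases. Chebyshev's sum inequality and (20) give $\Theta\le C(r/j+1/R)\le Cr/j$. □

## 5. Discussion and statistical applications

The isotropy test proposed in [2] uses the largest cell statistic, for a fixed number of cells. Consider its studentized form $\max_a|\Gamma_a|/\widetilde\sigma_a$ on ordinary cells. By Theorem 6(c), critical values can be simulated from $N(0,\widetilde\Omega)$, whatever the spectrum. For $q=2$ or $q\ge5$, all $A_r$ cells may be used once $(j-r)/\log j\to\infty$.

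If $\Delta_j\le C_1/L$, no simulation is needed. By Theorem 8(a) and the Gaussian comparison used above, $\Omega$ may be replaced by the identity at a cost $CrR^{-1/2}$. Thus, for every $q\ge2$,

$$\sup_{x\ge0}\Big|\mathbb P\Big(\max_a\frac{|\Gamma_a|}{\widetilde\sigma_a}\le x\Big)-\big(2\Phi(x)-1\big)^{A_r}\Big|\to0\qquad\text{if }r^{q+1}=o(B^{j-r}),$$

where $\Phi$ is the standard normal distribution function.

Like [2], we have normalized the coefficients by the true $\gamma_j$. For a fixed number of cells with $r\to\infty$ and $j-r\to\infty$, it may be replaced by $\widetilde\gamma_j$. To see this, put $s^2=\widetilde\gamma_j/\gamma_j$, so that $\mathbb E(s^2-1)^2\le C\|w\|_2^2/L$, and expand

$$H_q(x/s)=s^{-q}\sum_{i\le q/2}c_{q,i}(1-s^2)^iH_{q-2i}(x),\qquad c_{q,0}=1.$$

By (15), the terms with $i\ge1$ contribute $O_P(B^{-r/2}\sigma_a)$ to $\Gamma_a$. For $q=2$ this uses $\sigma_a^2\ge cR\|w\|_2^2$, which follows from (21) below.

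The rate in Theorem 6(b) is optimal up to the factor $\sqrt j$. Take $q=2$, and give masses $1-t$ and $t$ to multipoles $l,l'$ with $|l-l'|\ge cL$. Then

$$\Sigma_j=(1-t)^2s_{ll}+2t(1-t)s_{ll'}+t^2s_{l'l'},$$

where $s_{ll},s_{l'l'}\asymp L$ by Theorem 8(b), and $0\le s_{ll'}\le CL^{1/2}$ by (7) and Lemma 3. Hence $|d\Sigma_j/dt|\ge cL$ near $t=1/4$ or near $t=3/4$. The laws of the field at $t$ and at $t+L^{-1/2}$ have bounded Kullback–Leibler divergence. By Le Cam's two-point argument, no estimator has relative error $o_P(L^{-1/2})$ uniformly. The plug-in rule does need the $\widehat C_l$, and so a full-sky map.

Some questions remain open. The two-sided estimate (17) is proved only for even $q$ and $\kappa\le\kappa_0$. For odd $q$, cancellations may make subsampling better than Theorem 8(a) indicates, although it can still fail. For instance, let $q=3$ and $B>\sqrt2$, and split the power equally between an even multipole $l$ and $2l$. Then $\Sigma_j\ge cL^{1/2}$ by (5), whereas $\mathbb E\widehat\Sigma_j\le CR^{1/2}$ by (15). Finally, we do not claim that the exponents in (16) are sharp.

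## 6. Appendix: Proof of Proposition 11

Fix a cell and drop the index $a$. All matrices are now restricted to $K$. Put $V=\|h\|^2=\operatorname{tr}(Q_sQ_{q-s})$ and

$$\Lambda_s=\|Q_s^{1/2}Q_{q-s}Q_s^{1/2}\|=\Lambda_{q-s}\le\|Q_s\|\,\|Q_{q-s}\|.$$

Since $\|h\otimes_sh\|^2=\operatorname{tr}(Q_sQ_{q-s}Q_sQ_{q-s})\le\Lambda_sV$, part (a) will follow from

$$\Lambda_s\le C\eta_q(R)\,(V+R^2).$$

For $q\ge5$ this is immediate from (15). If $\max_lw_l\le C_1/L$, Schur's inequality gives $\|Q_s\|\le\|Q_1\|\le C$, which proves the last assertion of (a).

For the remaining orders write $\rho^2=\sum_nu_nP_n$, so that $u_n=\sum_{l,l'}w_lw_{l'}\Pi_{l,l'}(n)$. For $\iota\in\{0,1\}$ put

$$\zeta_\iota(M)=\sum_{|l-l'|\le M,\ l-l'\equiv\iota}w_lw_{l'},\qquad\zeta=\zeta_0+\zeta_1.$$

We use throughout that $n_0\ge1/(2\pi)$ and that $R$ is large.

### 6.1. First case $q=2$

Lemma 5 gives $\|Q_1\|^2\le CR^2\zeta(2n_0)$. If $|l-l'|\le n_0/2$ is even, at least $n_0/4$ integers $n\le n_0$ are admissible. By (13), (6) and Lemma 2,

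$$V=\sum_nu_nE_n\ge cN^2\,\frac{n_0}L\,\zeta_0(n_0/2)\ge cR^3\zeta(2n_0).\tag{21}$$

Hence $\Lambda_1\le CV/R$.

### 6.2. Second case $q=4$

For $q=3$ and $q=4$ the bounds (15) just fail to suffice. We show that if the low frequencies of $\rho^2$ produce a large eigenvalue, then every higher dyadic range of frequencies contributes to $V$. This gains a logarithm.

Put $t=(\log R)^{2/7}$ and $n_1=tn_0$. Split $Q_2=Q^\le+Q^>$ according to whether $n\le n_1$ or $n>n_1$. By (7),

$$\sum_{|n-m|\le n_0}u_n\le\frac CL\sqrt{(m+n_0)n_0}.$$

Only those $m$ with $m+n_0>n_1$ matter when Lemma 5 is applied to $Q^>$. Therefore

$$\|Q^>\|\le CRt^{-1/2}.\tag{22}$$

By (6),

$$\sum_{n\le n_1,\ n\equiv\iota}u_n\le\frac{Ct}R\,\zeta_\iota(n_1),\qquad u_n\ge\frac cL\,\zeta_\iota(n_1)\quad\text{for }n\equiv\iota,\ n_1\le n\le L/B.\tag{23}$$

Now let $q=4$. By (15), $\Lambda_1=\Lambda_3\le CR^{3/2}$. Bounding $\|Q^\le\|$ by its trace, we get

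$$\|Q_2\|\le CRt^{-1/2}+CRt\,\zeta(n_1).$$

On the other hand, $V=\sum_{n,n',p}u_nu_{n'}\Pi_{n,n'}(p)E_p$. Keep only even $n,n'\in[n_1,L/B]$ with $|n-n'|\le n_0/2$, and even $p\le n_0$. Each $n$ has at least $cn_0$ partners $n'$. For each such pair, (6) gives $\sum_{p\le n_0}\Pi_{n,n'}(p)\ge cn_0/n$. By (13), (23) and Lemma 2,

$$V\ge cN^2\,\frac{\zeta(n_1)^2n_0^2}{L^2}\sum_{n_1\le n\le L/B,\ n\text{ even}}\frac1n\ge cR^2\zeta(n_1)^2\log R.$$

Thus $\Lambda_2\le\|Q_2\|^2\le CR^2/t+Ct^2V/\log R$, which is enough.

### 6.3. Third case $q=3$

We must bound $v^\top Q_2v$ for $v=Q_1^{1/2}y$, where $\|y\|_2=1$. By (15), $\|v\|_2^2\le CR$, and so $\|v\|_1^2\le CR^3$. By (22),

$$v^\top Q^>v\le CR^2t^{-1/2}.\tag{24}$$

Fix a parity $\iota$ and an integer $n\le n_1$ with $n\equiv\iota$. Let $\chi=\phi_M(x_a,\cdot)$ with $M=n_0/\sqrt t$. By (14), $|1-\chi|\le1/t$ on the cell, and $\|\chi\|_2^2\le Ct/n_0^2$. Writing $v\chi$ for the vector $(v_k\chi(\xi_k))$, we have

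$$v^\top P_nv\le2(v\chi)^\top P_n(v\chi)+2t^{-2}\|v\|_1^2.$$

Let $\{Y_i\}$ be a real orthonormal basis of the harmonics of degree $n$. Each $\chi Y_i$ is a polynomial of parity $\iota$ and degree at most $2n_1$. By the Cauchy–Schwarz inequality,

$$\Big(\sum_kv_k(\chi Y_i)(\xi_k)\Big)^2\le\|\chi Y_i\|_2^2\sum_{p\le2n_1,\ p\equiv\iota}\frac{2p+1}{4\pi}\,v^\top P_pv.$$

Put $U_p=\operatorname{tr}(Q_1P_p)$, so that $v^\top P_pv\le U_p$ and $V=\sum_pu_pU_p$. Sum over $i$, using $\sum_iY_i^2=(2n+1)/(4\pi)$. This gives

$$v^\top P_nv\le\frac{Ct}{n_0^2}\sum_{p\le2n_1,\ p\equiv\iota}(2p+1)U_p+\frac{CR^3}{t^2}.\tag{25}$$

By the symmetry in Lemma 1,

$$(2p+1)U_p=\sum_{l,m}w_l(2m+1)E_m\,\Pi_{l,m}(p).$$

All terms are nonnegative. Define

$$\mathcal S_\iota=\sum_{|l-m|\le2n_1,\ l-m\equiv\iota}w_l(2m+1)E_m.$$

By the upper bound in (6), the sum in (25) is at most $Cn_1\mathcal S_\iota/L$. Multiply (25) by $u_n$, sum over $n$ with (23), and use $Rn_0\asymp L$:

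$$\sum_{n\le n_1,\ n\equiv\iota}u_n\,v^\top P_nv\le\frac{Ct^3}{L^2}\,\zeta_\iota(n_1)\,\mathcal S_\iota+\frac{CR^2}t.\tag{26}$$

By the lower bound in (6), $(2p+1)U_p\ge c\mathcal S_\iota/L$ for every $p\equiv\iota$ in $[2n_1,L/B]$. Combining this with (23) and summing over those $p$,

$$V\ge\frac c{L^2}\,\zeta_\iota(n_1)\,\mathcal S_\iota\log R.\tag{27}$$

Apply (26) and (27) to both parities and add (24). We conclude that

$$\Lambda_1=\Lambda_2\le CR^2t^{-1/2}+\frac{Ct^3V}{\log R}\le C(\log R)^{-1/7}(R^2+V).$$

This completes the proof of (a).

### 6.4. The lower bound on the variance

For even $q$, the diagonal terms give $\sigma_a^2\ge q!$. Let $q\ge3$ be odd. The band is covered by a bounded number of intervals $\mathcal J=[l_0,5l_0/4]$ with $l_0\asymp L$. We may therefore choose $\mathcal J$ and a parity so that the multipoles of that parity in $\mathcal J$ carry mass at least $c$. If $w_{\rm ev}\ge c_0$, we choose the even parity.

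Write $\rho^s=\sum_pg_p^{(s)}P_p$. For even $s\ge2$ we claim that

$$g^{(s)}_p\ge c/L\qquad\text{for all even }p\in[l_0/2,3l_0/2].$$

Such a $p$ is admissible for any two integers of equal parity in $\mathcal J$, so (6) proves the claim for $s=2$. To pass from $s$ to $s+2$, multiply the expansions of $\rho^s$ and $\rho^2$ and keep the even degrees in $\mathcal J$. This leaves $\asymp L^2$ terms, each at least $cL^{-3}$.

Now

$$V=\sum_{l,p,n}w_l\,g_p^{(q-1)}\,\Pi_{l,p}(n)\,E_n.$$

Keep the chosen multipoles $l$, the even $p$ with $|p-l|\le n_0/2$, and the admissible $n\le n_0$. Suppose that the chosen parity is even, or that the cell is ordinary and $n_0\ge2$. Then there are at least $cn_0$ choices of $p$, and for each at least $cn_0$ choices of $n$. Moreover (13) applies to all these $n$. Hence

$$V\ge c\,(n_0/L)^2N^2\ge cN.$$

In the remaining case the parity is odd, the cell is ordinary with $r\ge1$, and $n_0<2$. The cell then lies in a hemisphere and contains a ball of radius $1/8$. Therefore $E_1=|\sum_{k\in K}\xi_k|^2\ge cN^2$. The terms with $p=l+1$ and $n=1$ give $V\ge cN^2/L^2\ge cN$. Since $\sigma_a^2=q!V/N$, part (b) follows. □
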